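\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\supp}{supp}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\good}{\theta_{\mathsf G}}
\newcommand{\bad}{\theta_{\mathsf B}}

\title{A Short Proof of Social Learning in Series-Parallel Routing Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the repeated routing game of Macault, Scarsini, and Tomala, in which the demand is random and the costs depend on an unknown state.
Their main theorem concerns series-parallel networks with unbounded costs.
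It asserts that the state is identified (\emph{strong learning}) when the demand has full support, and that traffic is eventually routed as under complete information (\emph{weak learning}) when the demand can approach capacity.
We give a short self-contained proof, based on one induction and the intermediate value theorem.
The statement needs two qualifications, which we show to be unavoidable.
Strong learning requires the capacities to be balanced at every inner vertex, as they are when they are infinite.
If unused edges are not observed, then weak learning can fail both when the capacities are unbalanced and when the support of the demand has a gap.
\end{abstract}

\maketitle

\section{Introduction}

A traffic application learns about a road from the drivers who take it.
These drivers want a quick trip and have no reason to experiment, so a road with a bad reputation may never be tested.
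Heavy traffic, however, pushes some of them onto roads that they would otherwise avoid.
Can fluctuations of the demand do all the exploration that is needed?

\citet{MST}, henceforth MST, answered this question for series-parallel networks.
Their idea is that, as the demand varies, the equilibrium load of each edge runs through all its possible values, so that the whole cost function is revealed.
This note turns that idea into an elementary proof.

\subsection{Our contribution}

The main theorem of MST is Theorem~6 in the arXiv version, whose numbering we follow.
It assumes a series-parallel network with costs that diverge at capacity.
It asserts (a) strong learning if the demand has full support, and (b) weak learning if the support comes arbitrarily close to the capacity of the network.

The proof in MST obtains the limit belief from the martingale convergence theorem.
It imports two results from \citet{CDS}: continuity of the equilibrium, which is proved there by convex duality and Berge's maximum theorem, and monotonicity of the loads.
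A further lemma shows that the loads are unbounded.

We use none of these results.
The equilibrium cost of a series-parallel network has the same properties as the cost of one edge: it is continuous, strictly increasing, and unbounded.
Carrying this fact through one induction gives existence, continuity, monotonicity, and the limits of the loads, all at once.
Both kinds of learning then follow because the loads at which the surviving states agree form a closed set.
The only probabilistic tool, besides Bayes' rule, is the Borel--Cantelli lemma.

The printed statement is not true in all cases, so we say exactly what we prove.
\begin{itemize}
\item
We prove part (a) whenever the capacity entering each inner vertex equals the capacity leaving it.
This includes all games without capacity constraints.
On every other series-parallel network, part (a) is false for suitable costs.

\item
We prove part (b) with no added hypothesis for the history displayed in equation~(3.1) of MST, which records the costs of all edges.

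\item
In the introduction and the examples of MST, only used edges are observed.
Under this rule part (b) is false, even with infinite capacities.
With balanced capacities, we prove it at all high demands, and at all demands when the positive part of the support is an interval.
For every other support we give a counterexample.
\end{itemize}
MST also state a separate converse for networks that are not series-parallel, which we do not consider.

\subsection{Literature review}

The equilibrium concept goes back to \citet{War}, and the uniqueness of the loads to \citet{BMW}.
\citet{Hall} proved that the loads depend continuously on the demand.
\citet{Mil} compared flows with different demands on series-parallel networks, and \citet[Proposition~3.12]{CDS} proved monotonicity of the loads by induction on the network.
That induction is the closest antecedent of our Lemma~\ref{le:loads}.
Our induction hypothesis is stronger, and this is what removes the need for a separate continuity theorem.
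The rule of adding characteristic curves in series and their inverses in parallel is classical in the theory of resistor networks; see \citet{Duf} and \citet{Roc}.

\citet{WA} studied a model with constant demand and noisy costs.
They showed that limit beliefs are correct on the used edges and may be wrong elsewhere, as in the self-confirming equilibria of \citet{FL}.
Step~1 of our proof is the counterpart of this property.
The remark that beliefs can change only finitely many times is already in MST.

A corrigendum \citep{MSTc} reports that Theorem~6 of the journal version is incorrect, and amends it together with a lemma.
We have seen only its abstract, and we claim no priority for the corrections made here.
This applies in particular to the balance condition, which we recall having seen under the name of capacity conservation, although we cannot give a reference.
By Theorem~\ref{th:converse}, no repair of part (a) through a condition on the capacities can cover more series-parallel networks than ours.

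\subsection{Outline of the paper}

Sections~\ref{se:static} and~\ref{se:dynamic} recall the one-period game and its repetition.
Section~\ref{se:learning} states the results and gives two examples.
Section~\ref{se:proofs} contains the proofs, and Section~\ref{se:remarks} records some variants.

\section{Routing games with an unknown state}
\label{se:static}

A \emph{network} $\cN$ is a finite directed multigraph with an origin and a destination; the other vertices are called \emph{inner}.
By a \emph{path} we mean a path from the origin to the destination.
Each edge $e$ has a capacity $\gamma_e\in(0,\infty]$.
The capacity $\gamma$ of $\cN$ is the least total capacity of a set of edges that meets every path.

Call a function $[0,\kappa)\to\mathbb{R}_+$ \emph{admissible} if it is continuous, strictly increasing, and tends to $\infty$ at $\kappa$.
Each edge has an admissible cost function $c_e$ on $[0,\gamma_e)$.
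A \emph{flow} $y$ with demand $d\in[0,\gamma)$ assigns amounts $y_r\ge0$ to the paths, with $\sum_r y_r=d$, in such a way that the \emph{loads} $x_e=\sum_{r\ni e}y_r$ satisfy $x_e<\gamma_e$.
The cost of path $r$ is $c_r(y)=\sum_{e\in r}c_e(x_e)$.

\begin{definition}
A flow $y$ is a \emph{Wardrop equilibrium} if every path $r$ with $y_r>0$ has the least cost among all paths.
This least cost is the \emph{equilibrium cost}.
\end{definition}

Equilibrium loads are unique.
Indeed, if $y$ and $y'$ are equilibria with the same demand and with loads $x$ and $x'$, then
\[
\sum_e c_e(x_e)(x'_e-x_e)=\sum_r c_r(y)(y'_r-y_r)\ge0.
\]
Adding the symmetric inequality gives $\sum_e(c_e(x_e)-c_e(x'_e))(x_e-x'_e)\le 0$, so $x=x'$.
For the networks that we consider, existence is part of Lemma~\ref{le:loads}.

Now let the costs depend on a state $\theta$ in a finite set, with a prior $\mu$ that we may take to be positive on every state.
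Each $c_e(\cdot,\theta)$ is admissible, and any two states differ in the cost function of some edge.
For a belief $\nu$, the expected costs $c_e(\cdot,\nu)=\sum_\theta\nu(\theta)c_e(\cdot,\theta)$ are again admissible.
We write $x^*(d,\nu)$ for their equilibrium load vector at demand $d$.

\section{The dynamic game}
\label{se:dynamic}

The state $\Theta$ is drawn once from $\mu$.
The demands $D^1,D^2,\dots$ are independent copies of a random variable $D$ with values in $[0,\gamma)$, and are independent of $\Theta$.
The support $\supp(D)$ is taken relative to $[0,\gamma)$.
In period $t$ the public belief is $\mu^t$ and the loads are $x^t=x^*(D^t,\mu^t)$.
The demand and the loads become public, together with the realized costs $c_e(x^t_e,\Theta)$ of
\begin{itemize}
\item all edges, under \emph{full observation};
\item the edges with $x^t_e>0$, under \emph{partial observation}.
\end{itemize}
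The belief is then updated by Bayes' rule.

Let $S^t$ be the set of states that agree with all the costs observed before period $t$.
Given the demands, the history is a function of the state, and $S^t$ consists of the states that produce the observed history.
Hence $\mu^t=\mu(\cdot\mid S^t)$.
The finite sets $S^t$ decrease and contain $\Theta$, so they equal some set $S$ from some period $\tau$ on.
The limit belief is $\mu^\infty=\mu(\cdot\mid S)$.

\begin{definition}
Let $\delta_\theta$ be the point mass at $\theta$.
\begin{enumerate}[(a)]
\item \emph{Strong learning} occurs if $\mu^\infty=\delta_\Theta$ almost surely.
\item \emph{Weak learning} occurs if, almost surely, every $d\in\supp(D)$ satisfies
\begin{equation}
\label{eq:weak}
x^*(d,\mu^\infty)=x^*(d,\delta_\Theta).
\end{equation}
\end{enumerate}
\end{definition}

The restriction to $\supp(D)$ is implicit in MST, who use it in their Example~4 and in their proof.
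Example~\ref{ex:gap} below shows that it is needed.

\section{Conditions for learning}
\label{se:learning}

\begin{definition}
A network is \emph{series-parallel} (SP) if it is a single edge, or if it is obtained from two smaller SP networks in one of two ways.
In \emph{series}, the destination of the first is identified with the origin of the second.
In \emph{parallel}, the two origins are identified, and so are the two destinations.
A network is \emph{balanced} if, at every inner vertex, the incoming edges and the outgoing edges have the same total capacity in $(0,\infty]$.
\end{definition}

An SP network whose capacities are all infinite is balanced.
So is a network of parallel edges with any capacities.

\begin{theorem}
\label{th:learning}
Let $\cN$ be an SP network with admissible costs.
\begin{enumerate}[\upshape(a)]
\item
If $\cN$ is balanced and $\supp(D)=[0,\gamma)$, then strong learning occurs under either observation rule.

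\item
Under full observation, weak learning occurs for all capacities and all demand distributions.

\item
Under partial observation, let $\cN$ be balanced and let $\sup\supp(D)=\gamma$.
Then there is $\bar d<\gamma$ such that, almost surely, \eqref{eq:weak} holds for all $d\in\supp(D)$ with $d\ge\bar d$.
If moreover $\supp(D)\setminus\{0\}$ is an interval, then weak learning occurs.
\end{enumerate}
\end{theorem}

The second theorem shows that the balance condition in (a) and the interval condition in (c) cannot be weakened.
It plays no role in the proof of the first.

\begin{theorem}
\label{th:converse}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item
Every SP network that is not balanced has admissible costs for which strong learning fails, for every demand distribution and under both observation rules.

\item
Suppose that $\sup\supp(D)=\gamma$ and that $\supp(D)\setminus\{0\}$ is not an interval.
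Then there is a game on two parallel edges of total capacity $\gamma$, with admissible costs, in which weak learning fails under partial observation.
\end{enumerate}
\end{theorem}

\subsection{Failures of weak learning}

Both examples satisfy all the hypotheses of Theorem~6(b) of MST.
Each has two equally likely states $\good$ and $\bad$, and observation is partial.

\begin{example}[Bottleneck]
\label{ex:bottleneck}
An edge of capacity $1$ and cost $1/(1-x)$ is followed by two parallel edges of infinite capacity, with
\[
c_1(x,\theta)=c_2(x,\good)=x,\qquad c_2(x,\bad)=x+2.
\]
Let $\supp(D)=[0,1)$.
Since $c_2(0,\mu)=1$ exceeds every demand, edge~2 is never used and the belief never moves.
Drivers who knew the state to be $\good$ would split evenly between edges 1 and~2.
Thus balance cannot be dropped from Theorem~\ref{th:learning}(c).
This is the bounded-demand example of MST, with the bound enforced by the network.
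\end{example}

\begin{example}[Gap in the support]
\label{ex:gap}
Take two parallel edges of infinite capacity, with
\[
c_1(x,\theta)=c_2(x,\good)=x,\qquad c_2(x,\bad)=\max\{x,\,4+x/2\},
\]
and let $\supp(D)=[1,2]\cup[16,\infty)$.
Since $c_2(0,\mu)=2$, a demand $d\le2$ uses only edge~1.
A demand $d\ge16$ splits evenly, and at loads of at least $8$ the two states agree.
So the belief never moves, and \eqref{eq:weak} fails at $d=1$ in state $\good$.

If instead $\supp(D)=[16,\infty)$, then the belief stays at $\mu$ under both observation rules.
This is why \eqref{eq:weak} cannot be required outside the support.
\end{example}

\section{Proofs}
\label{se:proofs}

Everything we need to know about equilibria is in the following lemma, where the costs are fixed.

\begin{lemma}
\label{le:loads}
On an SP network with admissible costs, an equilibrium exists for every $d\in[0,\gamma)$, and the following hold.
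\begin{enumerate}[\upshape(i)]
\item The equilibrium cost $\lambda(d)$ is an admissible function on $[0,\gamma)$.
\item Each equilibrium load $x^*_e(d)$ is continuous and nondecreasing in $d$.
\item If the network is balanced, then $x^*_e(d)\to\gamma_e$ as $d\to\gamma$, for each edge $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a single edge, $x_e^*(d)=d$ and $\lambda=c_e$.
Otherwise $\cN$ is composed of two parts $\cN_1,\cN_2$, which satisfy the lemma by induction.
Let $\kappa_i$ and $\lambda_i$ be the capacity and the equilibrium cost of $\cN_i$.
If $\cN$ is balanced, then so are its parts.

We build an equilibrium of $\cN$ by routing a demand $d_i(d)$ through $\cN_i$ in equilibrium.
The loads in $\cN$ are then the loads in $\cN_i$ composed with $d_i$.
So (ii) follows if the $d_i$ are continuous and nondecreasing, and (iii) follows if $d_i(d)\to\kappa_i$ as $d\to\gamma$.

\emph{Series.}
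Here $\gamma=\min\{\kappa_1,\kappa_2\}$, and we take $d_i(d)=d$.
Join the two equilibria by giving the path $r_1r_2$ the flow $y_{r_1}y_{r_2}/d$, or $0$ if $d=0$.
This is an equilibrium, and its cost $\lambda=\lambda_1+\lambda_2$ is admissible on $[0,\gamma)$.

Suppose that $\cN$ is balanced.
In $\cN_1$, the loads entering the junction add up to the demand, so by (iii) for $\cN_1$ the capacities entering it add up to $\kappa_1$.
Likewise, the capacities leaving it add up to $\kappa_2$.
Hence $\kappa_1=\kappa_2=\gamma$, and $d_i(d)\to\kappa_i$.

\emph{Parallel.}
Here $\gamma=\kappa_1+\kappa_2$.
Define the demand that $\cN_i$ absorbs at cost $\ell$ by
\[
q_i(\ell)=\lambda_i^{-1}\bigl(\max\{\ell,\lambda_i(0)\}\bigr).
\]
By (i), $q_i$ is continuous, vanishes up to $\lambda_i(0)$, and then increases strictly to $\kappa_i$.
So $q_1+q_2$ is a continuous increasing bijection from $[\min_i\lambda_i(0),\infty)$ onto $[0,\gamma)$.
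Let $\lambda$ be its inverse, which is admissible, and put $d_i=q_i\circ\lambda$.
The $d_i$ are continuous and nondecreasing, tend to $\kappa_i$, and satisfy $d_1(d)+d_2(d)=d$.
The least cost of a path in $\cN_i$ is
\[
\lambda_i(d_i(d))=\max\{\lambda(d),\lambda_i(0)\}.
\]
The smaller of these two costs is $\lambda(d)$, and it is attained by every part with $d_i(d)>0$.
So the flow is an equilibrium with cost $\lambda(d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:learning}]
By the second Borel--Cantelli lemma, almost surely every open interval that has rational endpoints and meets $\supp(D)$ contains $D^t$ for infinitely many $t$.
Fix such a realization.
Write $x_e(d)=x^*_e(d,\mu^\infty)$, and let
\[
K_e=\{z\in[0,\gamma_e): c_e(z,\theta)=c_e(z,\Theta)\text{ for all }\theta\in S\}
\]
be the set of loads at which the cost of $e$ is eventually known.
It is closed in $[0,\gamma_e)$, because the costs are continuous.

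\emph{Step 1. Let $d\in\supp(D)$. If $x_e(d)>0$, or if observation is full, then $x_e(d)\in K_e$.}
Choose periods $t_n\ge\tau$ with $D^{t_n}\to d$.
The load of $e$ in period $t_n$ is $x_e(D^{t_n})$, which tends to $x_e(d)$ by Lemma~\ref{le:loads}(ii).
So the cost of $e$ is observed in period $t_n$ for all large $n$.
No state in $S$ is ever discarded, so these loads lie in $K_e$, and hence so does their limit.

\emph{Step 2. If $\cN$ is balanced, $[d,\gamma)\subseteq\supp(D)$, and $x_e(d)=0$, then $K_e=[0,\gamma_e)$.}
By Lemma~\ref{le:loads} and the intermediate value theorem, $x_e$ takes every value in $(0,\gamma_e)$ on $[d,\gamma)$.
These values lie in $K_e$ by Step~1, and $K_e$ is closed.

\emph{Step 3. If $x_e(d)\in K_e$ for every $e$, then \eqref{eq:weak} holds at $d$.}
In this case $c_e(x_e(d),\mu^\infty)=c_e(x_e(d),\Theta)$ for every $e$.
So an equilibrium for $\mu^\infty$ is an equilibrium for $\delta_\Theta$, and equilibrium loads are unique.

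(a) Step~2 with $d=0$ shows that every state in $S$ has the same cost functions as $\Theta$.
Thus $S=\{\Theta\}$.

(b) Combine Steps 1 and 3.

(c) The belief $\mu^\infty$ has finitely many possible values.
By Lemma~\ref{le:loads}(iii), there is $\bar d<\gamma$ such that, under each of them, all edges are used when $d\ge\bar d$.
Steps 1 and 3 give the first claim.
Now let $\supp(D)\setminus\{0\}$ be an interval.
At $d=0$ both sides of \eqref{eq:weak} vanish.
If $0<d\in\supp(D)$, then $[d,\gamma)\subseteq\supp(D)$.
So $x_e(d)\in K_e$, by Step~1 if $x_e(d)>0$ and by Step~2 otherwise, and Step~3 applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
In both parts there are two equally likely states $\good$ and $\bad$.

(a) In state $\good$ take any admissible costs, with equilibrium loads $x^*(d)$.
By Lemma~\ref{le:loads}(ii), $x_e^*(d)$ increases to a limit $\bar x_e\le\gamma_e$ as $d\to\gamma$.
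At each inner vertex the incoming and outgoing loads have the same sum, and so do their limits.
Since the network is not balanced, $\bar x_f<\gamma_f$ for some edge $f$.
Obtain state $\bad$ by adding $\max\{x-\bar x_f,0\}$ to the cost of $f$.
The two states give the same costs at every $x^*(d)$.
So $x^*(d)$ is the equilibrium load vector under the prior, and neither state is ever discarded.

(b) Choose $0<d_0<a<b<\gamma$ with $d_0\in\supp(D)$ and $[a,b]\cap\supp(D)=\emptyset$.
Give edges 1 and 2 the capacities $b$ and $\gamma-b$.
Let $c_1$ be admissible and independent of the state, with $c_1(0)=0$.
Let $c_2(\cdot,\bad)$ be admissible, with $c_2(0,\bad)=2c_1(a)$.
The load $\xi=x_2^*(b,\delta_{\bad})$ is positive, because edge~1 carries less than $b$.
Define the admissible function
\[
c_2(x,\good)=\min\{1,x/\xi\}\,c_2(x,\bad).
\]
Under the prior, a demand $d<a$ uses only edge~1, since $c_1(d)<c_1(a)=c_2(0,\mu)$.
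For $d>b$, the equilibrium of state $\bad$ puts a load of at least $\xi$ on edge~2.
The states agree at such loads, so this is also the equilibrium under the prior.
Hence the belief never moves, and edge~2 is unused at demand $d_0$.
Under $\delta_{\good}$ it is used at $d_0$, because $c_2(0,\good)=0<c_1(d_0)$.
\end{proof}

\section{Concluding remarks}
\label{se:remarks}

\subsection{Hypotheses on the costs}

The two added hypotheses can be exchanged for hypotheses on the costs.
First, Step~1 holds for arbitrary capacities.
So, with full support, strong learning occurs on any SP network provided that, for every belief, any two states give different costs to some used edge at some equilibrium load.

Second, suppose that two states with different costs on an edge $e$ at load $0$ also have different costs on $e$ at all loads close to $\gamma_e$.
This holds if the costs at load $0$ are known, or if the states differ by additive constants.
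Then the interval condition in Theorem~\ref{th:learning}(c) is not needed.
Indeed, Step~1 and Lemma~\ref{le:loads}(iii) show that $K_e$ contains loads arbitrarily close to $\gamma_e$.
Hence $0\in K_e$, and Steps 1 and 3 give \eqref{eq:weak} on the whole support.

\subsection{Other demand processes}

Independence across periods was used only to make every point of $\supp(D)$ a limit of a subsequence of the demands.
Theorem~\ref{th:learning} therefore holds for any demand process, random or deterministic, that is independent of the state and almost surely has this property.

\section{List of symbols}

\noindent
\begin{tabular}{p{.16\textwidth}p{.78\textwidth}}
$c_e$ & cost function of edge $e$\\
$d$, $D^t$ & a demand, and the random demand of period $t$\\
$K_e$ & loads at which all states in $S$ give edge $e$ the same cost\\
$\cN$ & network\\
$S^t$, $S$ & states not discarded before period $t$, and states never discarded\\
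$x^*(d,\nu)$ & equilibrium load vector at demand $d$ and belief $\nu$\\
$y_r$ & flow on path $r$\\
$\gamma_e$, $\gamma$ & capacities of edge $e$ and of the network\\
$\theta$, $\Theta$ & a state, and the true state\\
$\lambda$ & equilibrium cost\\
$\mu$, $\mu^t$, $\mu^\infty$ & prior, belief in period $t$, and limit belief\\
$\tau$ & period from which the belief is constant
\end{tabular}

\end{document}
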